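\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\dist{dist}
\newcommand{\kk}{\mathfrak k}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Geodesics of bi-invariant Finsler metrics]{Geodesics of bi-invariant Finsler metrics:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larotonda and Miglioli described the minimizing paths of a compact semi-simple Lie group with a bi-invariant Finsler metric. All the logarithmic derivatives of such a path are normed by one functional, and this condition is also sufficient for paths no longer than the injectivity radius. We give a short, self-contained proof of their theorem, based on the differential of the exponential map and the triangle inequality. The norm need not be smooth, symmetric or strictly convex, and the group need not be compact or semi-simple. Their theorems on quasi-autonomous Hamiltonians and on geodesics with commuting speeds follow in a few lines each.
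\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about the paths of least length, or \textit{short} paths, in a Lie group $K$ whose Lie algebra $\kk$ carries an $\Ad$-invariant Finsler norm. In a normed vector space, a path is short exactly when its velocity stays in the cone over one face of the unit ball, that is, when a single functional norms all its velocities. In the group of Hamiltonian diffeomorphisms with Hofer's metric, the corresponding condition is that the Hamiltonian be quasi-autonomous \cite{bp,lmd,pol}. For compact Lie groups the question was settled by Larotonda and Miglioli, and the main theorem of their article \cite{lm} reads as follows. We write $L$ for length and $R$ for the injectivity radius of the exponential map, measured with the given norm.

\smallskip

\textbf{Theorem A:} \textit{Let $\gamma:[a,b]\to K$ be a piecewise $C^1$ path in a compact semi-simple Lie group with a bi-invariant Finsler metric, and put $x_t=\gamma_t^{-1}\dot\gamma_t$. If $\gamma$ is short, there is a unit norm functional $\varphi\in\kk^*$ with $\varphi(x_t)=\|x_t\|$ for almost all $t$. Conversely, if such a functional exists on a subinterval $[t_0,t_1]$, and $L(\gamma|_{[t_0,t_1]})\le R$, then $\gamma|_{[t_0,t_1]}$ is short.}

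\smallskip

The proof in \cite[Section 5]{lm} builds on the local theory of \cite[Section 4]{lar19}: a Gauss lemma for norming functionals, the minimality of one-parameter groups, and a description of the short paths near the identity. For the first assertion, the path is cut into pieces of length less than $R$. The local theory gives a functional on each piece, and a common functional is then found by means of an auxiliary geodesic and an induction. For the converse, the functional is represented with the Killing form and a trace is computed by simultaneous diagonalization. We know of no other complete proof. The later papers \cite{lr,lar26} quote their minimality results for general $\Ad$-invariant norms from \cite{lar19,lm}.

Our proof uses neither the local theory nor subdivisions, the Killing form or diagonalization, and it never differentiates the norm. It applies to every finite dimensional Lie group with an $\Ad$-invariant Finsler norm. It rests on two computations.
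\begin{itemize}
\item To first order, $x_t$ can be moved towards its mean value without moving the endpoints of $\gamma$. Hence a short path, of any length, satisfies $\int\|x_t\|\,dt=\|\int x_t\,dt\|$. This gives the first assertion.
\item If $\gamma=e^\Gamma$, then $x$ and $\dot\Gamma$ differ by a bracket with $\Gamma$. A moving conjugation absorbs this bracket, which gives a lower bound for the length. A common norming functional annihilates the bracket, which shows that the bound is attained. This gives the converse.
\end{itemize}

These ideas have precedents. The comparison of a path with its time average comes from the first variation of Hofer's length, see \cite[Chapter 12]{pol}. The first assertion can also be deduced from Pontryagin's maximum principle, in the form given in \cite{bz}, together with Lemma \ref{bracket} below; we do not use that principle. Absorbing a bracket by solving a differential equation is the device of Kashiwara and Vergne \cite{kv} and Rouvi\`ere \cite{rou}. The resulting identity (\ref{thompson}) is a continuous relative of Thompson's exponential formula \cite{th}, which was applied to short paths of the unitary group in \cite{alv}. Lemma \ref{bracket} is from \cite{lar19}, and the passage from $\Ad_\gamma$ to $\ad\Gamma$ in Proposition \ref{log} is the dual form of a step in \cite{lm}. Both are proved again here.

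\smallskip

We obtain the first assertion in a more explicit form: \textit{every} functional that norms $\int x_t\,dt$ norms all the $x_t$. This freedom of choice also shortens the proofs of the other two theorems stated in the introduction of \cite{lm}. The first concerns an almost effective Hamiltonian action of $K$ on a closed connected symplectic manifold, with moment map $\mu$.

\smallskip

\textbf{Theorem B:} \textit{Give $K$ the pull-back of Hofer's metric, let $\gamma$ be a piecewise $C^1$ path in $K$, and put $x_t=\dot\gamma_t\gamma_t^{-1}$. If $\gamma$ is short, the Hamiltonian $\mu^{x_t}$ is quasi-autonomous. If this Hamiltonian is quasi-autonomous, every piece of $\gamma$ of length at most $R$ is short.}

\smallskip

The second is proved in \cite{lm} with Kostant's convexity theorem, Lewis' theorem on subdifferentials, and a study of polytopes invariant under reflection groups. An average over a maximal torus and one explicit path will be enough here.

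\smallskip

\textbf{Theorem C:} \textit{Let $K$ be compact and semi-simple, and let $\hh\subseteq\kk$ be a Cartan subalgebra. Give $K$ the metric whose unit ball is an $\Ad$-invariant convex body $B\subseteq \kk$ containing $0$, and assume that $P=(B\cap\hh)^\circ$ is a polytope. Then every short path has commuting logarithmic derivatives if and only if every extreme point of $P$ is regular.}

\smallskip

In Section \ref{norms} we fix the definitions and list the standard formulas that we need. In Section \ref{short} we prove Theorem A. Sections \ref{hofer} and \ref{commuting} contain the proofs of Theorems B and C.

\section{Invariant norms and logarithmic derivatives}\label{norms}

In this section and the next, $K$ is any finite dimensional Lie group with Lie algebra $\kk\ne0$, and $\|\cdot\|$ is an $\Ad$-invariant \textit{Finsler norm} on $\kk$. Thus $\|\cdot\|$ is subadditive and positive away from $0$, and $\|\lambda \Ad_g v\|=\lambda\|v\|$ for $\lambda\ge0$, $g\in K$ and $v\in\kk$.

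\begin{defn}[Short paths]
All paths are piecewise $C^1$. The \textit{logarithmic derivative} of $\gamma:[a,b]\to K$ is $x_t=\gamma_t^{-1}\dot\gamma_t$, and the \textit{length} of $\gamma$ is $L(\gamma)=\int_a^b\|x_t\|\,dt$. Left and right translations preserve length. The path is \textit{short} if no path from $\gamma_a$ to $\gamma_b$ has smaller length.
\end{defn}

At a break point, $x_t$ stands for either of its one-sided values. By continuity, a closed condition on $x_t$ that holds for almost all $t$ then holds for all $t$.

\begin{defn}[Norming functionals]
We say that $\varphi\in\kk^*$ \textit{norms} $v\in\kk$ if $\varphi\le\|\cdot\|$ on $\kk$ and $\varphi(v)=\|v\|$. We say that $\varphi$ has \textit{unit norm} if $\max_{\|w\|=1}\varphi(w)=1$. By the Hahn--Banach theorem, each $v$ is normed by some unit norm functional.
\end{defn}

\begin{lem}\label{bracket}
If $\varphi$ norms $v$, then $\varphi\circ\ad v=0$.
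\end{lem}
\begin{proof}
For $w\in\kk$, the function $s\mapsto\varphi(\Ad_{e^{sw}}v)$ is at most $\|v\|$ and equals $\|v\|$ at $s=0$. So its derivative there, $\varphi([w,v])$, vanishes.
\end{proof}

\begin{rem}[Standard formulas]
We use the following facts from elementary Lie theory, see \cite[Chapter 1]{dk}. Every piecewise continuous map $[a,b]\to\kk$ is the logarithmic derivative of some path. For paths $g,h$ in $K$,
\begin{gather}
(gh)^{-1}\tfrac{d}{dt}(gh)=\Ad_h^{-1}(g^{-1}\dot g)+h^{-1}\dot h,\label{product}\\
\tfrac{d}{dt}\Ad_g=\Ad_g\circ\ad(g^{-1}\dot g),\qquad \tfrac{d}{dt}\Ad_g^{-1}=-\ad(g^{-1}\dot g)\circ\Ad_g^{-1}.\label{dAd}
\end{gather}
The differential of the exponential map is given by
\begin{equation}\label{dexp}
e^{-z}D\exp_z=A_z:=\sum_{n\ge0}\frac{(-\ad z)^n}{(n+1)!},\qquad\text{and so}\qquad \ad z\circ A_z=1-\Ad_{e^z}^{-1}.
\end{equation}
\end{rem}

\begin{defn}[Injectivity radius]
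Let $B_r=\{v\in\kk:\|v\|<r\}$. The \textit{injectivity radius} is the largest $R\in(0,\infty]$ such that $\exp$ maps $B_R$ diffeomorphically onto an open set $V_R\subseteq K$. We denote the inverse map by $\log:V_R\to B_R$. Note that $A_z$ is invertible for $z\in B_R$.
\end{defn}

\section{Characterization of short paths}\label{short}

Here we prove Theorem A. Its first assertion is contained in Theorem \ref{necessary}. Its second assertion is Theorem \ref{sufficient}, applied to $\gamma|_{[t_0,t_1]}$.

\subsection{Short paths have a common norming functional}

\begin{thm}\label{necessary}
Let $\gamma:[a,b]\to K$ be short, and let $\bar x=\int_a^bx_t\,dt$. Then every functional that norms $\bar x$ norms all the $x_t$.
\end{thm}
\begin{proof}
After an affine change of parameter, $[a,b]=[0,1]$. Put $\xi_t=\int_0^t(\bar x-x_s)\,ds$. Since $\xi_0=\xi_1=0$, the path $\gamma e^{\eps\xi}$ has the same endpoints as $\gamma$. By (\ref{product}) and (\ref{dexp}), its logarithmic derivative is $\Ad_{e^{\eps\xi}}^{-1}x+\eps A_{\eps\xi}\dot\xi$. Applying $\Ad_{e^{\eps\xi}}$, we see that this vector has the same norm as
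$$
x+\eps\Ad_{e^{\eps\xi}}A_{\eps\xi}\dot\xi=x+\eps\dot\xi+O(\eps^2)=(1-\eps)x+\eps\bar x+O(\eps^2).
$$
The error is uniform in $t$, because $\xi$ and $\dot\xi$ are bounded. Hence, for $0<\eps<1$,
$$
L(\gamma)\le L(\gamma e^{\eps\xi})\le(1-\eps)L(\gamma)+\eps\|\bar x\|+O(\eps^2).
$$
Subtracting $L(\gamma)$, dividing by $\eps$ and letting $\eps\to0$ gives $L(\gamma)\le\|\bar x\|$. Now if $\varphi$ norms $\bar x$, then
$$
\int_0^1\bigl(\|x_t\|-\varphi(x_t)\bigr)\,dt=L(\gamma)-\|\bar x\|\le0.
$$
The integrand is non-negative, so it vanishes.
\end{proof}

\subsection{Paths with a common norming functional are short}

We first compare the length of a path with the logarithm of its endpoint.

\begin{prop}\label{log}
Let $\gamma:[a,b]\to K$ be a path with $\gamma_a=1$ and $L(\gamma)<R$. Then $\gamma$ stays in $V_R$, and
\begin{enumerate}
\item $\|\log\gamma_b\|\le L(\gamma)$;
\item $\varphi(\log\gamma_b)=L(\gamma)$ for every $\varphi$ that norms all the $x_t$.
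\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that $\gamma$ stays in $V_R$, and let $\Gamma=\log\gamma$, so that $\Gamma_a=0$. Separating the first term of the series $x=A_\Gamma\dot\Gamma$, we get
\begin{equation}\label{key}
x=\dot\Gamma+[y,\Gamma],\qquad\text{where}\quad y=\sum_{n\ge0}\frac{(-\ad\Gamma)^n}{(n+2)!}\,\dot\Gamma
\end{equation}
is piecewise continuous.

(1) Let $k$ be a path in $K$ with $k^{-1}\dot k=y$. By (\ref{dAd}) and (\ref{key}), we have $\frac{d}{dt}(\Ad_k\Gamma)=\Ad_k(\dot\Gamma+[y,\Gamma])=\Ad_kx$. Therefore
\begin{equation}\label{thompson}
\Ad_{k_b}\Gamma_b=\int_a^b\Ad_{k_t}x_t\,dt,
\end{equation}
and the triangle inequality gives $\|\Gamma_b\|\le L(\gamma)$.

(2) By Lemma \ref{bracket}, $\varphi\circ\ad x_t=0$. So $\varphi\circ\Ad_{\gamma_t}^{-1}$ is constant by (\ref{dAd}), and it equals $\varphi$ since $\gamma_a=1$. Then (\ref{dexp}) gives
$$
\varphi\circ\ad\Gamma\circ A_\Gamma=\varphi\circ(1-\Ad_\gamma^{-1})=0.
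$$
Since $A_\Gamma$ is invertible, $\varphi\circ\ad\Gamma=0$. Applying $\varphi$ to (\ref{key}) now gives $\varphi(\dot\Gamma)=\varphi(x)=\|x\|$, and integrating, $\varphi(\Gamma_b)=L(\gamma)$.

Finally, suppose that $\gamma$ leaves $V_R$, and let $c$ be the first time at which $\gamma_c\notin V_R$. For $t<c$, item (1) applied to $\gamma|_{[a,t]}$ puts $\gamma_t$ in the compact set $\exp\{v:\|v\|\le L(\gamma)\}\subseteq V_R$. Then $\gamma_c$ is in this set too, a contradiction.
\end{proof}

\begin{thm}\label{sufficient}
Let $\gamma:[a,b]\to K$ be a path with $L(\gamma)\le R$. If some functional $\varphi$ norms all the $x_t$, then $\gamma$ is short.
\end{thm}
\begin{proof}
After a left translation, $\gamma_a=1$. Suppose that $\sigma$ is a path from $1$ to $\gamma_b$ with $L(\sigma)<L(\gamma)$. If $L(\gamma)<R$, then Proposition \ref{log} applies to both paths and gives the contradiction
$$
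L(\gamma)=\varphi(\log\gamma_b)\le\|\log\gamma_b\|\le L(\sigma).
$$

If $L(\gamma)=R$, let $c$ be the first time at which $L(\gamma|_{[a,c]})=R$. Then $\gamma$ is constant on $[c,b]$, and $\gamma|_{[a,t]}$ is short for $t<c$ by the previous case. Compare this piece with the path that follows $\sigma$ and then runs backwards along $\gamma$ from time $c$ to time $t$:
$$
\int_a^t\|x_s\|\,ds\le L(\sigma)+\int_t^c\|-x_s\|\,ds.
$$
Letting $t\to c$ gives $R\le L(\sigma)$, again a contradiction.
\end{proof}

This completes the proof of Theorem A.

\begin{rem}[One-parameter groups]
Taking $\gamma_t=e^{tz}$ in Theorem \ref{sufficient} shows that $\dist(1,e^z)=\|z\|$ whenever $\|z\|\le R$. So the local minimality of one-parameter groups \cite{lar19}, on which the proof in \cite{lm} depends, is obtained here as a special case.
\end{rem}

\section{Hofer's metric and quasi-autonomous Hamiltonians}\label{hofer}

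In this section $K$ acts on a closed connected symplectic manifold $(M,\omega)$, with an equivariant moment map $\mu:M\to\kk^*$. The vector field generated by $v\in\kk$ has the Hamiltonian $\mu^v(m)=\mu(m)(v)$. We assume that the action is \textit{almost effective}, which means that its kernel is discrete.

\begin{defn}
The pull-back of \textit{Hofer's norm} is $\|v\|=\max_M\mu^v-\min_M\mu^v$. A time dependent Hamiltonian $H_t$ is \textit{quasi-autonomous} if the functions $H_t$ have a common maximum point and a common minimum point.
\end{defn}

This norm is $\Ad$-invariant because $\mu$ is equivariant. It is non-degenerate because, if $\mu^v$ is constant, the group $e^{tv}$ acts trivially and so $v=0$.

\begin{rem}[Right logarithmic derivatives]\label{right}
Theorems \ref{necessary} and \ref{sufficient} also hold with $x_t=\dot\gamma_t\gamma_t^{-1}$. Indeed, this is the left logarithmic derivative in the opposite group, which has the same lengths and the same exponential map as $K$.
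\end{rem}

\begin{proof}[Proof of Theorem B]
For $m^+,m^-\in M$, the functional $\varphi=\mu(m^+)-\mu(m^-)$ satisfies $\varphi\le\|\cdot\|$. It norms $v$ exactly when $m^+$ is a maximum point and $m^-$ is a minimum point of $\mu^v$.

If $\gamma$ is short, take for $m^+$ and $m^-$ a maximum point and a minimum point of $\mu^{\bar x}$, where $\bar x=\int x_t\,dt$. By Theorem \ref{necessary} and Remark \ref{right}, $\varphi$ norms all the $x_t$, so $\mu^{x_t}$ is quasi-autonomous. Conversely, if $\mu^{x_t}$ is quasi-autonomous, its common extremum points give a functional that norms all the $x_t$. Theorem \ref{sufficient} then applies to each piece of length at most $R$.
\end{proof}

\section{Geodesics with commuting speeds}\label{commuting}

We now work under the hypotheses of Theorem C. We identify $\kk^*$ with $\kk$ by means of the $\Ad$-invariant inner product $\langle\cdot,\cdot\rangle$ given by minus the Killing form. Then
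$$
P=\{p\in\hh:\langle p,v\rangle\le1\text{ for all }v\in B\cap\hh\}.
$$

\begin{defn}
An element of $\hh$ is \textit{regular} if its centralizer in $\kk$ is $\hh$. A path has \textit{commuting logarithmic derivatives} if $[x_s,x_t]=0$ for all $s,t$.
\end{defn}

\begin{rem}
We use three standard facts, see \cite[Chapter 3]{dk}: each element of $\kk$ is conjugate to an element of $\hh$; the regular elements are dense in $\hh$; and $T=\exp\hh$ is a compact torus whose space of fixed vectors in $\kk$ is $\hh$.

Note also that the average of the adjoint orbit of an interior point of $B$ is an interior point of $B$. This average is central, hence $0$. So the Minkowski gauge $\|\cdot\|$ of $B$ is an $\Ad$-invariant Finsler norm.
\end{rem}

\begin{lem}\label{cartan}
Let $v\in\hh$, and let $p$ be a maximum point of $\langle\cdot,v\rangle$ on $P$. Then $p$ norms $v$, and $p$ commutes with every vector of $\kk$ that it norms.
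\end{lem}
\begin{proof}
By the Hahn--Banach theorem in $\hh$, we have $\|u\|=\max_{q\in P}\langle q,u\rangle$ for $u\in\hh$. In particular $\langle p,v\rangle=\|v\|$. For $w\in\kk$, the average $u=\int_T\Ad_gw\,dg$ lies in $\hh$, and therefore $\langle p,w\rangle=\langle p,u\rangle\le\|u\|\le\|w\|$. So $p$ norms $v$. If $p$ norms $x\in\kk$, Lemma \ref{bracket} gives $\langle[p,x],w\rangle=\langle p,[x,w]\rangle=0$ for all $w$, that is, $[p,x]=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Assume that the extreme points of $P$ are regular, and let $\gamma$ be short. Replacing $\gamma$ with $\gamma g^{-1}$ replaces $x_t$ with $\Ad_gx_t$, so we may assume that $\bar x=\int x_t\,dt$ lies in $\hh$. The maximum of $\langle\cdot,\bar x\rangle$ on $P$ is attained at an extreme point $p$. By Lemma \ref{cartan} and Theorem \ref{necessary}, $p$ norms all the $x_t$ and hence commutes with them. Since $p$ is regular, all the $x_t$ lie in the abelian algebra $\hh$.

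Now assume that an extreme point $p$ of $P$ is not regular, and pick $w\in\kk\setminus\hh$ with $[w,p]=0$. Since $p$ is a vertex of a polytope, the $v\in\hh$ such that $\langle p,v\rangle>\langle q,v\rangle$ for all other vertices $q$ form a non-empty open set. Choose a regular $v$ in this set. By Lemma \ref{cartan}, $p$ norms $v$. Consider the path
$$
\gamma_t=e^{t(v+w)}e^{-tw},\qquad\text{for which}\qquad x_t=\Ad_{e^{tw}}(v+w)-w=\Ad_{e^{tw}}v.
$$
Since $\Ad_{e^{tw}}$ fixes $p$, we have $\langle p,x_t\rangle=\langle p,v\rangle=\|v\|=\|x_t\|$. By Theorem \ref{sufficient}, $\gamma$ is short on $[0,\delta]$ for small $\delta>0$.

Suppose that its logarithmic derivatives commute on this interval. Then each $x_t$ commutes with the regular element $x_0=v$, so $x_t\in\hh$, and differentiating at $0$ gives $[w,v]\in\hh$. But $[w,v]$ is orthogonal to $\hh$, because $\langle[w,v],h\rangle=\langle w,[v,h]\rangle=0$ for $h\in\hh$. Thus $[w,v]=0$, and the regularity of $v$ gives $w\in\hh$, a contradiction.
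\end{proof}

\end{document}
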